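\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\wt}{\widetilde}
\newcommand{\As}{\operatorname{As}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\Mer}{\operatorname{Mer}}

\title[Connection coefficients for arbitrary modules]
{Connection coefficients for arbitrary modules of the affine Hecke algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We solve the connection problem of Cherednik's quantum affine Knizhnik-Zamolodchikov equations for every finite dimensional module of the affine Hecke algebra and all complex multiplicity parameters, including the resonant and nonsemisimple cases. The connection matrices are given by one formula in Jacobi theta functions and the generators of an elliptic Hecke algebra. The resulting modules of the elliptic Hecke algebra classify the equations up to rational gauge equivalence. As an application we construct basic hypergeometric functions for all semisimple root system data. In the untwisted theory with weight lattices, the function of minimal level is unique for the types $B_n$, $C_n$ and $F_4$. For $G_2$ there is a two dimensional space of them.
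\end{abstract}
\maketitle

\section{Introduction}

The monodromy of the affine Knizhnik-Zamolodchikov (KZ) differential equations is understood for all finite dimensional modules of the graded Hecke algebra. It is a module of the affine Hecke algebra \cite{C2}, and it extends to a quotient functor on a category $\mathcal O$ \cite{VV,L}.

For Cherednik's quantum affine KZ equations \cite{C1} the connection problem has been solved in generic situations. Stokman \cite[Thm.~1.6]{St} computed the connection coefficients for minimal principal series modules, as meromorphic functions of the central character. In \cite{St2} he extended the computation to generic members of the other principal series. Both results use a basis of common eigenvectors of the Bernstein elements, and the formulas have poles at resonant central characters.

In this paper we remove all conditions on the module and on the parameters, taking the generic formula of \cite{St} as input. We also solve the inverse problem, and we answer the question from \cite[\S 1.5]{St} of how to define basic hypergeometric functions outside the twisted equal lattice case.

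The rest of the introduction states the results. Subsections \ref{data} and \ref{kz} fix the setting. Asymptotically free solutions are described in Subsection \ref{afs} and their connection coefficients in Subsection \ref{conn}. The inverse problem is the topic of Subsection \ref{ell}, and basic hypergeometric functions that of Subsection \ref{bhf}.

\subsection{Initial data}\label{data}
We work with an initial datum $(D,\kappa,q)$ as in \cite[\S 1.1]{St}, except that $\kappa$ may be complex. So $0<q<1$ and $D=(R_0,\Delta_0,\bullet,\Lambda,\wt\Lambda)$. Here $R_0$ is a reduced irreducible root system in a Euclidean space $E$, with simple roots $\alpha_1,\ldots,\alpha_n$, positive roots $R_0^+$, Weyl group $W_0$ and longest element $w_0$. We write $Q^+=\sum_i\Z_{\geq0}\alpha_i$ and define $i^*$ by $\alpha_{i^*}=-w_0\alpha_i$. Put $\mu_\alpha=1$ in the untwisted case $\bullet=u$, and $\mu_\alpha=|\alpha|^2/2$ in the twisted case $\bullet=t$. Set $\wt\alpha=\mu_\alpha\alpha^\vee$ and $q_\alpha=q^{\mu_\alpha}$. The full lattice $\Lambda$ contains the roots $\alpha$ and pairs integrally with the $\alpha^\vee$. The full lattice $\wt\Lambda$ contains the $\wt\alpha$ and pairs integrally with the $\wt\alpha^\vee$. We call $D$ \emph{reduced} if $(\Lambda,\alpha^\vee)=\Z=(\wt\Lambda,\wt\alpha^\vee)$ for all $\alpha$.

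The affine roots are the functions $\alpha^{(j)}=\alpha+j\mu_\alpha$ ($j\in\Z$) on $E_\C$, and the simple ones are $\alpha_0,\ldots,\alpha_n$. The group $W=W_0\ltimes\wt\Lambda$ has translations $\tau(\nu)$, simple reflections $s_0,\ldots,s_n$, and a subgroup $\Omega$ of elements of length zero. The multiplicity function $\kappa$ consists of complex numbers $\kappa_a,\kappa_{2a}$ which depend only on the $W$-orbit of the affine root $a=\alpha^{(j)}$, with $\kappa_{2a}=\kappa_a$ if $(\Lambda,\alpha^\vee)=\Z$. We put $\kappa_i=\kappa_{\alpha_i}$, $p_\alpha=\kappa_\alpha+\kappa_{2\alpha}$ and
\[
(a_\alpha,b_\alpha,c_\alpha,d_\alpha)=\bigl(q^{\kappa_\alpha+\kappa_{2\alpha}},-q^{\kappa_\alpha-\kappa_{2\alpha}},
q_\alpha q^{\kappa_{\alpha^{(1)}}+\kappa_{2\alpha^{(1)}}},-q_\alpha q^{\kappa_{\alpha^{(1)}}-\kappa_{2\alpha^{(1)}}}\bigr).
\]
Duality interchanges $\alpha$ with $\wt\alpha$, $\Lambda$ with $\wt\Lambda$, and $\kappa_{2\alpha}$ with $\kappa_{\alpha^{(1)}}$. A tilde denotes the dual of an object. For example $\wt W=W_0\ltimes\Lambda$ and $\wt p_\alpha=\kappa_\alpha+\kappa_{\alpha^{(1)}}$. We set $\rho=\frac12\sum_{\alpha\in R_0^+}\wt p_\alpha\wt\alpha^\vee$, so that $\wt\rho=\frac12\sum_{\alpha\in R_0^+}p_\alpha\alpha^\vee$.

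Let $\iota=2\pi\sqrt{-1}/\log q$, and let $\Lambda^\vee,\wt\Lambda^\vee$ be the dual lattices. The variables $z$ and $\xi$ run through $E_\C$. The tori $\T=E_\C/\iota\Lambda^\vee$ and $\wt\T=E_\C/\iota\wt\Lambda^\vee$ have characters $q^{(\lambda,z)}$ ($\lambda\in\Lambda$) and $q^{(\nu,\xi)}$ ($\nu\in\wt\Lambda$). We use the usual $q$-shifted factorials, the theta products $\theta(x_1,\ldots,x_m;q)=\prod_j(x_j,q/x_j;q)_\infty$, and
\[
P_\alpha(x)=\frac{\theta(a_\alpha q^x,b_\alpha q^x,c_\alpha q^x,d_\alpha q^x;q_\alpha^2)}{\theta(q^{2x};q_\alpha^2)},\qquad
\zeta_\alpha(x)=q^{-\wt p_\alpha x/\mu_\alpha}P_\alpha(-x).
\]
The function $\zeta_\alpha(\alpha(z))$ is $\wt\Lambda$-periodic. We call $z$ \emph{regular} if neither the numerator nor the denominator of $P_\alpha(\alpha(z))$ vanishes for any $\alpha\in R_0$. The set of regular points is $W$-stable.

\subsection{Quantum affine KZ equations}\label{kz}
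For an affine root $a$ put
\[
\mathbf c_a(z)=\frac{(1-q^{-\kappa_a-\kappa_{2a}+a(z)})(1+q^{-\kappa_a+\kappa_{2a}+a(z)})}{1-q^{2a(z)}}.
\]
The extended affine Hecke algebra $H\subset\C(\T)\rtimes W$ is generated by $\Omega$ and the elements $T_i=q^{-\kappa_i}+q^{\kappa_i}\mathbf c_{\alpha_i}(s_i-1)$, $0\leq i\leq n$. It factors as $H_0\otimes\C[Y]$, where $H_0$ has basis $T_\sigma$ ($\sigma\in W_0$) and $\C[Y]$ is spanned by the Bernstein elements $Y^\nu$ ($\nu\in\wt\Lambda$). We identify $\C[Y]$ with $\C[\wt\T]$ by $Y^\nu=q^{-(\nu,\xi)}$.

The double affine Hecke algebra is $\HH=\C[\T]\otimes H$, and $\C(\T)\otimes H=\C(\T)\rtimes W$. By the duality antiisomorphism \cite[\S 4]{StB}, $\HH\otimes_{\C[Y]}\C(\wt\T)$ is also an algebra. It has a basis of normalized intertwiners $I_{\wt w}$ ($\wt w\in\wt W$), satisfying $I_{\wt v}I_{\wt w}=I_{\wt v\wt w}$ and $\varphi I_{\wt w}=I_{\wt w}(\varphi\circ\wt w)$ for $\varphi\in\C(\wt\T)$. For instance $I_{s_i}=1+q^{-\kappa_i}(T_i-q^{-\kappa_i})\wt{\mathbf c}_{\wt\alpha_i}(\xi)^{-1}$ for $1\leq i\leq n$.

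Let $\mathbf O$ be the category of finitely generated $\HH$-modules on which $\C[Y]$ acts locally finitely. Let $\Mer$ be the field of meromorphic functions on $E_\C$. For $N\in\mathbf O$ the group $W$ acts on $N_{loc}=\C(\T)\otimes_{\C[\T]}N$ and on $\Mer\otimes_{\C[\T]}N$. We denote this action by $\nabla$, and we write $\Sol(N)$ for the space of $\tau(\wt\Lambda)$-invariants in $\Mer\otimes_{\C[\T]}N$.

The main example is $N=\Ind M=\HH\otimes_HM=\C[\T]\otimes M$, for a finite dimensional $H$-module $M$. Then $(\nabla(w)f)(z)=C_w(z)f(w^{-1}z)$, where $C_w$ is the cocycle with
\[
C_{s_i}(z)=1+q^{-\kappa_i}\mathbf c_{\alpha_i}(z)^{-1}(T_i-q^{-\kappa_i}),\qquad C_u(z)=u\quad(u\in\Omega).
\]
So $\Sol(\Ind M)$ is the space of meromorphic solutions of the quantum affine KZ equations $C_{\tau(\nu)}(z)f(z-\nu)=f(z)$, $\nu\in\wt\Lambda$.

\subsection{Asymptotically free solutions}\label{afs}
Call $\xi$ \emph{deep} if $\Re\,\wt\alpha_i(\xi)<-2\max_a(|\kappa_a|,|\kappa_{2a}|)$ for $1\leq i\leq n$. Let $\Gamma=\Lambda\oplus\iota\wt\Lambda^\vee$, and fix a set $\Xi$ of deep representatives of the points of the complex torus $E_\C/\Gamma$. For $N\in\mathbf O$ let $N_{\xi_0}$ be the generalized eigenspace of $\C[Y]$ at $\xi_0$. The ring $\mathcal O_{\xi_0}$ of holomorphic germs at $\xi_0$ acts on it. We put
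\[
\As(N)=\bigoplus_{\xi_0\in\Xi}N_{\xi_0}.
\]
Let $\Phi_{KZ}=\sum_{\sigma\in W_0}\phi_\sigma(z,\xi)v_\sigma$ be the asymptotically free solution of the bispectral quantum KZ equations, recalled in Subsection \ref{known}. It is holomorphic at $(z,\xi_0)$ if $z$ is regular and $\xi_0$ is deep. For $v\in N_{\xi_0}$ with $\xi_0\in\Xi$, define
\[
\Phi_v(z)=\sum_{\sigma\in W_0}T_\sigma\,\phi_\sigma(z,\cdot)\,v\in\Mer\otimes_{\C[\T]}N.
\]
Only finitely many Taylor coefficients of $\phi_\sigma(z,\cdot)$ at $\xi_0$ contribute, and they are placed in the factor $\Mer$. We extend $v\mapsto\Phi_v$ linearly to $\As(N)$.

We call an $M$-valued solution \emph{asymptotically free} if it has an expansion
\begin{equation}\label{expansion}
\sum_{\xi_0\in\Xi}\sum_{\lambda\in\Lambda}q^{(\lambda-\rho-w_0\xi_0,z)}f_{\xi_0,\lambda}(z)
\end{equation}
which converges normally when all $\Re\,\alpha_i(z)$ are sufficiently negative. Here the $f_{\xi_0,\lambda}$ are $M$-valued polynomials of bounded degree, which vanish for $(\xi_0,\lambda)$ outside finitely many sets of the form $\{\xi_0\}\times(\lambda_0-Q^+)$.

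\begin{thm}\label{THM1}
For every $\kappa$ and every $N\in\mathbf O$, the map $v\mapsto\Phi_v$ sends a basis of $\As(N)$ to a basis of $\Sol(N)$ over the field of $\wt\Lambda$-periodic meromorphic functions. Moreover $\dim_\C\As(N)=\dim_{\C(\T)}N_{loc}$. If $N=\Ind M$, then the $\Phi_v$ are exactly the asymptotically free solutions of the quantum affine KZ equations of $M$.
\end{thm}

\subsection{Connection coefficients}\label{conn}
Following \cite[\S 1.4]{St} put
\begin{align*}
\mathfrak e_\alpha(x,y)&=q^{-\frac{(p_\alpha-x)(\wt p_\alpha-y)}{2\mu_\alpha}}\,
\frac{\theta(\wt a_\alpha q^y,\wt b_\alpha q^y,\wt c_\alpha q^y,d_\alpha q^{y-x}/\wt a_\alpha;q_\alpha^2)}{\theta(q^{2y},d_\alpha q^{-x};q_\alpha^2)},\\
m_\alpha(x,y)&=\frac{\mathfrak e_\alpha(x,y)-\wt{\mathfrak e}_\alpha(y,x)}{\wt{\mathfrak e}_\alpha(y,-x)}.
\end{align*}
Fix $1\leq i\leq n$ and write $x=\alpha_i(z)$, $y=\wt\alpha_{i^*}(\xi)$. Given $\xi_0\in\Xi$, let
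\[
\xi_1=s_{i^*}\xi_0+\lambda+\iota\eta\qquad(\lambda\in\Lambda,\ \eta\in\wt\Lambda^\vee)
\]
be the representative of $s_{i^*}\xi_0$ in $\Xi$. Put $\delta=1$ if $\xi_1=\xi_0$ and $\delta=0$ otherwise. Put $\varepsilon(z)=e^{2\pi\sqrt{-1}(\eta,\wt\rho+w_0z)}$. Our main result is the following.

\begin{thm}\label{THM2}
Let $\kappa$ be arbitrary and $N\in\mathbf O$.

{\bf (i)} The element
\[
\mathbf T_i=\bigl(I_{\tau(\lambda)s_{i^*}}-\delta\bigr)\wt\zeta_{\alpha_i}(y)
\]
lies in $\HH\otimes_{\C[Y]}\mathcal O_{\xi_0}$ and maps $N_{\xi_0}$ to $N_{\xi_1}$. For regular $z$ the function
\[
n_i(z,\xi)=m_{\alpha_i}(x,y)+\delta\,\varepsilon(z)\,\wt\zeta_{\alpha_i}(y)/\zeta_{\alpha_i}(x)
\]
is holomorphic at $\xi=\xi_0$.

{\bf (ii)} For $v\in N_{\xi_0}$ we have $(\nabla(s_i)\Phi_v)(z)=\Phi_{\mathbf M^{s_i}(z)v}(z)$, where
\begin{equation}\label{main}
\mathbf M^{s_i}(z)=n_i(z,\cdot)+\frac{\varepsilon(z)}{\zeta_{\alpha_i}(x)}\,\mathbf T_i\qquad\text{on }N_{\xi_0}.
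\end{equation}
\end{thm}

The connection matrix of any $\sigma\in W_0$ now follows from the cocycle rule $\mathbf M^{\sigma\sigma'}(z)=\mathbf M^\sigma(z)\mathbf M^{\sigma'}(\sigma^{-1}z)$. The operator $\mathbf T_i$ is algebraic up to a scalar germ, and it does not depend on $z$. So \eqref{main} gives the dependence on $z$ in closed form.

\begin{rema}
{\bf (i)} Let $M$ be the minimal principal series module at a generic $\xi$, and choose $\Xi$ to contain one point $\wt w\xi$ of each set $w\xi+\Lambda$. The vectors $I_{\wt w}\otimes1$ then give the basis of solutions used in \cite{St}, and \eqref{main} becomes \cite[Thm.~1.6]{St}.

{\bf (ii)} Let $E$ have dimension one. Let $M$ be the minimal principal series module, with generator $v$, at a point $\xi_0\in\Xi$ where $y=y_0\in\mu_{\alpha_1}\Z$. The formulas of \cite{St} are in general singular there. The vectors $v,\mathbf T_1v$ form a basis of $\As(\Ind M)$, and
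$(y-y_0)\mathbf T_1v=-2\bigl(\operatorname{Res}_{y_0}\wt\zeta_{\alpha_1}\bigr)v$.
So nonconstant polynomials occur in \eqref{expansion} exactly when this residue is nonzero. In that case \eqref{main} contains derivatives of theta functions.
\end{rema}

\subsection{The elliptic Hecke algebra}\label{ell}
Let $\mathcal M_{\xi_0}$ be the field of meromorphic germs at $\xi_0\in\Xi$, viewed as germs on $E_\C/\Gamma$. Let $e_{\xi_0}$ be its unit. Form the crossed product
\[
\mathfrak K=\bigoplus_{\xi_0\in\Xi}\bigoplus_{w\in W_0}w\,\mathcal M_{\xi_0},\qquad \varphi w=w(\varphi\circ w).
\]
Let $\mathfrak E\subset\mathfrak K$ be the subalgebra generated by all $\mathcal O_{\xi_0}$ and all elements $(s_{i^*}-\delta)\wt\zeta_{\alpha_i}(y)e_{\xi_0}$. These are elliptic Demazure-Lusztig operators, so $\mathfrak E$ is a local version of the elliptic Hecke algebra of Ginzburg, Kapranov and Vasserot \cite{GKV}. An $\mathfrak E$-module is required to be the sum of the images of the $e_{\xi_0}$.

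Let $\mathbf{KZ}$ be the category of $\C(\T)\rtimes W$-modules isomorphic to some $N_{loc}$ with $N\in\mathbf O$. Its objects are the subquotients of the quantum affine KZ systems $\C(\T)\otimes M$.

\begin{thm}\label{THM3}
For every $\kappa$, the germs and the operators $\mathbf T_i$ define an action of $\mathfrak E$ on $\As(N)$. The assignment $N_{loc}\mapsto\As(N)$ is an equivalence from $\mathbf{KZ}$ to the category of all finite dimensional $\mathfrak E$-modules.
\end{thm}

In particular, the cocycles $\{C_w\}_{w\in W}$ of two $H$-modules are related by a rational gauge transformation if and only if the associated $\mathfrak E$-modules are isomorphic.

Theorem \ref{THM3} is a difference analog of the theorem on the KZ functor in \cite{GGOR}. The idea of modelling monodromy on weight spaces far inside a chamber is used by Liu \cite{L} for degenerate double affine Hecke algebras. Gautam and Toledano Laredo \cite{GTL} pass from quantum loop algebras to elliptic quantum groups by means of $q$-difference equations. Algebraic relations between the elliptic Hecke algebra and dynamical Demazure-Lusztig operators are studied in \cite{ZZ}.

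\subsection{Basic hypergeometric functions}\label{bhf}
In this subsection $R_0$ spans $E$. Let $L_\nu$ and $\wt L_\lambda$ be the Ruijsenaars-Macdonald-Koornwinder-Cherednik operators \cite[\S 3.3]{St}. Let $\Sol_{RMKC}$ be the space of meromorphic solutions of
\begin{equation}\label{bisp}
L_\nu f(\cdot,\xi)=\sum_{\nu'\in W_0\nu}q^{(\nu',\xi)}f(\cdot,\xi),\qquad
\wt L_\lambda f(z,\cdot)=\sum_{\lambda'\in W_0\lambda}q^{(\lambda',z)}f(z,\cdot)
\end{equation}
for all dominant $\nu\in\wt\Lambda$ and $\lambda\in\Lambda$. It contains the basic Harish-Chandra series $\Phi$, whose plane wave is $\mathcal W(z,\xi)=q^{(\rho-\xi,\wt\rho+w_0z)}$.

For $\bullet=t$ and $\Lambda=\wt\Lambda$, Cherednik \cite{C3} and Stokman \cite{StS} studied a distinguished $W_0\times W_0$-invariant solution of \eqref{bisp}. In the reduced case it is an entire function divided by a theta function in each variable. We use this property as the definition in general.

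A \emph{level} is a pair $(k,l)$ of positive numbers such that $k\wt\Lambda\subseteq\Lambda$, $l\Lambda\subseteq\wt\Lambda$ and
\begin{equation}\label{even}
l(\alpha,\wt\Lambda^\vee\cap\mathbb R\alpha)\subseteq2\Z,\qquad k(\wt\alpha,\Lambda^\vee\cap\mathbb R\alpha)\subseteq2\Z\qquad(\alpha\in R_0).
\end{equation}
Levels always exist, and $r=kl$ is an integer. Condition \eqref{even} is automatic for reduced $D$. Indeed, if $\lambda\in\Lambda$ has $(\lambda,\alpha^\vee)=1$, then $l(\alpha,\eta)=2(l\lambda,\eta)$ for $\eta\in\mathbb R\alpha$.

Put $G(z,\xi)=q^{-(k(z,z)+l(\xi,\xi))/2}$. Let $\mathcal B_{k,l}$ be the space of $W_0\times W_0$-invariant holomorphic functions $F$ on $\T\times\wt\T$ with $F/G\in\Sol_{RMKC}$. Equivalently, $F/(\vartheta_k(z)\wt\vartheta_l(\xi))$ solves \eqref{bisp}, where $\vartheta_k(z)=\sum_{\nu\in\wt\Lambda}q^{k|\nu|^2/2+k(\nu,z)}$. We call these quotients \emph{basic hypergeometric functions of level $(k,l)$}. Put
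\[
\mathcal Q(z,\xi)=\tfrac k2(z,z)+\tfrac l2(\xi,\xi)+(z,w_0\xi)+(\rho,z)-(\wt\rho,\xi).
\]
Let $P(z)=\prod_{\alpha\in R_0^+}P_\alpha(\alpha(z))$, with dual $\wt P(\xi)$. For a meromorphic function $\Theta$ set
\[
F_\Theta(z,\xi)=\sum_{w\in W_0}\frac{\Theta(z,w\xi)\wt P(w\xi)}{\mathcal W(z,w\xi)}\,\Phi(z,w\xi).
\]

\begin{thm}\label{THM4}
Let $(k,l)$ be a level with $r=kl\geq2$. Let $\mathsf d$ be the number of $W_0$-orbits in $\Lambda/(r-1)\Lambda$.

{\bf (i)} $\dim\mathcal B_{k,l}\geq\mathsf d$ for all $\kappa$, with equality outside a proper analytic subset.

{\bf (ii)} Suppose that $r=2$, or that $D$ is reduced and $r$ is prime. Then $\dim\mathcal B_{k,l}=\mathsf d$ for all $\kappa$. Moreover $F_{\Theta_0}$ is a nonzero element of $\mathcal B_{k,l}$, where
\[
\Theta_0(z,\xi)=\sum_{\nu\in\wt\Lambda,\,\lambda\in\Lambda}q^{\mathcal Q(z+\nu,\xi+\lambda)-\mathcal Q(z,\xi)}.
\]
\end{thm}

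Consider the untwisted datum with weight lattices and two root lengths. Normalize the long roots to squared length $2$, and let the short ones have squared length $2/r_0$. The levels are then the pairs in $\Z_{>0}\times r_0\Z_{>0}$, so the minimal one is $(1,r_0)$.

\begin{cor}
For this datum and all $\kappa$, the space $\mathcal B_{1,r_0}$ is spanned by $F_{\Theta_0}$ for the types $B_n$, $C_n$, $F_4$. For the type $G_2$ it is two dimensional and contains $F_{\Theta_0}$.
\end{cor}

Thus $\Theta_0\wt P/(\mathcal W\vartheta_k\wt\vartheta_l)$ is a quantum $c$-function of the kind asked for in \cite[\S 1.5]{St}. Outside the cases in (ii) we do not know whether $\dim\mathcal B_{k,l}$ can exceed $\mathsf d$ at special $\kappa$. A comparable count by theta functions, for coinvariants of the polynomial representation, is due to Cherednik and Ma \cite{CM}.

\section{Notations and preliminaries}

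\subsection{The bispectral quantum KZ equations}\label{known}
Identify the minimal principal series module $M(\xi)=H\otimes_{\C[Y]}\C_\xi$ with $\mathcal V=\bigoplus_{\sigma\in W_0}\C v_\sigma$ by $v_\sigma=T_\sigma\otimes1$. The cocycle $C_{(w,\wt w)}(z,\xi)$ of \cite[Thm.~3.1]{St} has the following description. The matrix $C_{(w,e)}$ is the cocycle $C_w$ of $M(\xi)$. The vector $C_{(e,\wt w^{-1})}v_\sigma$ is the element $T_\sigma I_{\wt w}$, written in $\C[\T]\otimes H_0\otimes\C(\wt\T)$. The group $W\times\wt W$ acts on $\mathcal V$-valued functions by
\[
(\nabla(w,\wt w)f)(z,\xi)=C_{(w,\wt w)}(z,\xi)f(w^{-1}z,\wt w^{-1}\xi).
\]
A reduced expression writes $C_{(e,\wt w^{-1})}$ as a product of an invertible factor independent of $\xi$ and factors
\begin{equation}\label{factor}
1+\wt{\mathbf c}_a(\xi)^{-1}B_a(z),
\end{equation}
one for each dual affine root $a>0$ with $\wt wa<0$. The matrices $B_a$ have entries in $\C[\T]$ and are entire in $\kappa$. Put
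\begin{align*}
\mathcal S(z)&=\prod_{\alpha\in R_0^+}\ \prod_{t\in(a_\alpha,b_\alpha,c_\alpha,d_\alpha)}\bigl(q_\alpha^2t^{-1}q^{-\alpha(z)};q_\alpha^2\bigr)_\infty,\\
\Gamma_0(\xi)&=\prod_{\alpha\in R_0^+}\bigl(q_\alpha^2q^{-2\wt\alpha(\xi)};q_\alpha^2\bigr)_\infty.
\end{align*}
We use the following results of \cite{St}, proved there for real $\kappa$.
\begin{enumerate}
\item[{\bf (a)}] (Thm.~3.4 and Prop.~3.5.) The function $\Phi_{KZ}$ is selfdual and is fixed by all $\nabla(\tau(\nu),\tau(\lambda))$. It equals $\mathcal W\,\Psi_{KZ}/(\mathcal S(z)\wt{\mathcal S}(\xi))$, with $\Psi_{KZ}$ an entire function of the $2n$ variables $q^{-\alpha_i(z)}$, $q^{-\wt\alpha_i(\xi)}$. Setting the first $n$ variables to zero gives $\Gamma_0(\xi)v_{w_0}$. Setting the last $n$ to zero gives $\wt\Gamma_0(z)v_{w_0}$.
\item[{\bf (b)}] (\S\S 3.4--3.6.) An explicit linear form $\chi$ on $\mathcal V$ with $\chi(v_{w_0})=1$ intertwines $\nabla|_{W_0\times W_0}$ with the natural action on scalar functions. The function $\Phi=\chi(\Phi_{KZ})$ is selfdual and lies in $\Sol_{RMKC}$, which is $W_0\times W_0$-stable.
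\item[{\bf (c)}] (Thm.~1.6 and \S 3.6.) With $x=\alpha_i(z)$ and $y=\wt\alpha_{i^*}(\xi)$,
\begin{equation}\label{generic}
\nabla(s_i,e)\Phi_{KZ}=m_{\alpha_i}(x,y)\Phi_{KZ}+\frac{\wt\zeta_{\alpha_i}(y)}{\zeta_{\alpha_i}(x)}\nabla(e,s_{i^*})\Phi_{KZ}.
\end{equation}
\end{enumerate}
In \cite{St} the last coefficient appears as $\mathfrak e_{\alpha_i}(x,-y)/\wt{\mathfrak e}_{\alpha_i}(y,-x)$. The two expressions agree because $d_\alpha/\wt a_\alpha=\wt d_\alpha/a_\alpha$.

\subsection{Two analytic lemmas}
We need holomorphic dependence on $\kappa$. The proof uses Birkhoff's infinite product, cf. \cite{vMS}.

\begin{lem}\label{complex}
The function $\Psi_{KZ}$ extends to an entire function of $(\kappa,z,\xi)$, and {\bf (a)}--{\bf (c)} hold for all complex $\kappa$.
\end{lem}
\begin{proof}
Fix a strictly dominant $\nu\in\wt\Lambda$. We have $\Psi_{KZ}(z,\xi)=A(z,\xi)\Psi_{KZ}(z-\nu,\xi)$ with
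\[
A(z,\xi)=q^{(\rho,\nu)+(w_0\nu,\xi)}\frac{\mathcal S(z)}{\mathcal S(z-\nu)}C_{(\tau(\nu),e)}(z,\xi).
\]
The denominators of $C_{(\tau(\nu),e)}$ are the numerators of the $\mathbf c_a$ with $a=j\mu_\alpha-\alpha$, $\alpha\in R_0^+$ and $1\leq j\leq(\nu,\wt\alpha^\vee)$. Their product is $\mathcal S(z)/\mathcal S(z-\nu)$. So $A$ is a polynomial in the $q^{-\alpha_i(z)}$ whose coefficients are entire in $(\kappa,\xi)$. Each simple reflection in $\tau(\nu)$ contributes $q^{-\kappa_i}T_i^{-1}$ to the constant term, which is therefore
\[
A_0=q^{(w_0\nu,\xi)}T_{\tau(-\nu)}^{-1}=q^{(w_0\nu,\xi)}T_{w_0}Y^{w_0\nu}T_{w_0}^{-1}.
\]
This operator fixes $v_{w_0}$, and its eigenvalues are the $q^{(w_0\nu,\xi-w\xi)}$, $w\in W_0$.

Let $\Re\,\xi$ lie in the open negative chamber. The eigenvalues with $w\neq e$ then have modulus less than one. So the powers of $A_0$ are bounded, locally uniformly in $(\kappa,\xi)$. Since $A(z-m\nu,\xi)-A_0$ decays geometrically, the products $A(z,\xi)\cdots A(z-m\nu,\xi)$ are locally uniformly bounded. Their values on $\Gamma_0(\xi)v_{w_0}$ converge locally uniformly in $(\kappa,z,\xi)$. For real $\kappa$ the limit is $\Psi_{KZ}$.

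The dual equation $\Psi_{KZ}(z,\xi)=\wt A(z,\xi)\Psi_{KZ}(z,\xi-\lambda)$ has entire coefficients and extends the limit to all $\xi$. The remaining claims follow from the identity theorem in $\kappa$, applied to the equations and to the Laurent coefficients of $\Psi_{KZ}$.
\end{proof}

\begin{lem}\label{unique}
Let $f(z)=\sum_jq^{(\gamma_j,z)}f_j(z)$ converge normally when all $\Re\,\alpha_i(z)$ are sufficiently negative. Assume that the $f_j$ are polynomials of bounded degree. Assume that the $\gamma_j$ lie in finitely many sets $\gamma-Q^+$ and are distinct modulo $\iota\wt\Lambda^\vee$. If $f$ vanishes at all points of a coset $z_0+\wt\Lambda$ in this region, then all $f_j$ are zero.
\end{lem}
\begin{proof}
Fix a strictly dominant $\nu\in\wt\Lambda$ and a point $z$ of the coset in the region. The series $\sum_{m\geq0}f(z-m\nu)X^m$ is a normally convergent sum of rational functions of $X$. The $j$th one vanishes at infinity and has its only pole at $q^{(\gamma_j,\nu)}$. These points tend to infinity. Since the sum is zero, so is its polar part at each point $c$. Hence the finite sum of the $q^{(\gamma_j,z)}f_j(z)$ with $q^{(\gamma_j,\nu)}=c$ vanishes. This holds for all $z$ in a translate of the antidominant cone of $\wt\Lambda$. Exponential polynomials with distinct characters are linearly independent on that cone, so $f_j=0$.
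\end{proof}

\section{Asymptotically free solutions}

\subsection{Deep weights}
\begin{lem}\label{deep}
Let $\wt w=\tau(\lambda)w$, and suppose that $\xi_0$ and $\wt w\xi_0$ are deep. Let $a>0$ be a dual affine root with gradient $\wt\beta$, such that $\wt wa<0$ and the numerator of $\wt{\mathbf c}_a$ vanishes at $\xi_0$. Then $\beta>0$ and $w\beta<0$.
\end{lem}
\begin{proof}
Put $b=2\max_{a'}(|\kappa_{a'}|,|\kappa_{2a'}|)$. The vanishing gives $|\Re\,a(\xi_0)|\leq b$. At a deep point, a positive affine root with negative gradient has real part greater than $b$. Apply this to $a$ at $\xi_0$ and to $-\wt wa$ at $\wt w\xi_0$.
\end{proof}

Take $w=e$ and use \eqref{factor}. If $\xi_0$ and $\xi_0+\lambda$ are deep, then $C_{(e,\tau(-\lambda))}$ is regular and invertible at $\xi_0$. Hence
\begin{equation}\label{transl}
I_{\tau(\lambda)}:N_{\xi_0}\longrightarrow N_{\xi_0+\lambda}\quad\text{is an isomorphism.}
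\end{equation}

\begin{lem}\label{basis}
If $z$ is regular and $\xi_0$ is deep, then the vectors $(\nabla(\sigma,e)\Phi_{KZ})(z,\xi_0)$, $\sigma\in W_0$, form a basis of $\mathcal V$.
\end{lem}
\begin{proof}
Each $\nabla(\sigma,e)\Phi_{KZ}$ solves the equations in $\xi$. So we may replace $\xi_0$ by $\xi_0-m\lambda$, with $\lambda$ strictly dominant and $m$ large. Divide the $\sigma$th vector by $\mathcal W(\sigma^{-1}z,\xi_0-m\lambda)$. By {\bf (a)} it then tends to a nonzero multiple of $C_\sigma(z)v_{w_0}$ as $m\to\infty$. Now $C_\sigma(z)\in H_0$ is a nonzero multiple of $T_\sigma$ plus lower terms. The $T_\sigma T_{w_0}$ form a basis of $H_0$, so the limits form a basis of $\mathcal V$.
\end{proof}

\begin{lem}\label{count}
Let $M$ be a finite dimensional $H$-module. Then $\Ind M\in\mathbf O$ and $\dim\As(\Ind M)=\dim M$.
\end{lem}
\begin{proof}
Transport the standard basis of the dual affine Hecke algebra to $\HH$ by duality. This gives a basis $\wt T_{\wt w}$ ($\wt w\in\wt W$) of $\HH$ as a right $\C[Y]$-module. For $\varphi\in\C[Y]$ we have $\varphi\wt T_{\wt w}=\wt T_{\wt w}(\varphi\circ\wt w)$ modulo terms that are lower in the Bruhat order.

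Let $u_\lambda$ be the shortest element of $\tau(\lambda)W_0$. Then $\Ind M=\bigoplus_{\lambda\in\Lambda}\wt T_{u_\lambda}\otimes M$, and $\C[Y]$ acts triangularly. The weights, with multiplicities, are the $u_\lambda\gamma$ for $\lambda\in\Lambda$ and $\gamma$ a weight of $M$. If $\lambda$ is antidominant, then $u_\lambda=\tau(\lambda)$.

By \eqref{transl} we may take $\xi_0$ as far inside the negative chamber as we wish. Then $u_\lambda\gamma=\xi_0$ in $\wt\T$ forces $\lambda$ to be antidominant. So $\dim(\Ind M)_{\xi_0}$ is the number of weights of $M$ in the class $\xi_0+\Gamma$. Now sum over $\xi_0\in\Xi$.
\end{proof}

Every $N\in\mathbf O$ is generated by a finite dimensional $H$-submodule. So it is a quotient of some $\Ind M$ and is finitely generated over $\C[\T]$. It follows that $\mathbf O$ is abelian and that every object has a presentation by induced modules. The functor $\As$ is exact.

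\subsection{The basis of solutions}
Put $\HH_{\xi_0}=\HH\otimes_{\C[Y]}\mathcal O_{\xi_0}=\C[\T]\otimes\mathcal V\otimes\mathcal O_{\xi_0}$. It is a free right $\mathcal O_{\xi_0}$-module. Let $N=\Ind M$. A vector $v\in N_{\xi_0}$ defines an $\HH$-linear map $\HH_{\xi_0}\to N$, $h\mapsto hv$. Its fibre at $z$ is a map $\pi_v(z):\mathcal V\otimes\mathcal O_{\xi_0}\to M$, which depends on $z$ as a Laurent polynomial. By definition $\Phi_v(z)=\pi_v(z)\Phi_{KZ}(z,\cdot)$. An $\HH$-linear map commutes with $W$ after localization. Hence
\begin{equation}\label{equiv}
(\nabla(w)\Phi_v)(z)=\pi_v(z)\bigl(\nabla(w,e)\Phi_{KZ}\bigr)(z,\cdot),\qquad w\in W.
\end{equation}

\medskip\noindent
{\bf Proof of Theorem \ref{THM1}.}
First let $N=\Ind M$. By \eqref{equiv} each $\Phi_v$ is a solution. By {\bf (a)} it has an expansion \eqref{expansion}, in which the component of $v$ in $N_{\xi_0}$ gives the terms with index $\xi_0$. The polynomials arise from the Taylor expansion of $\mathcal W(z,\cdot)$.

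We show that $v\mapsto\Phi_v(z_0)$ is injective for regular $z_0$. If $\Phi_v(z_0)=0$, then $\Phi_v$ vanishes on $z_0+\wt\Lambda$. By Lemma \ref{unique}, each component of $v$ gives the zero solution. So it suffices to show that $K=\{v\in N_{\xi_0}\mid\Phi_v=0\}$ is zero.

For $\eta\in\Lambda^\vee$ we have $\Phi_v(z+\iota\eta)=\Phi_{g_\eta v}(z)$, where $g_\eta(\xi)=e^{2\pi\sqrt{-1}(\rho-\xi,w_0\eta)}$. The $g_\eta$ generate $\mathcal O_{\xi_0}$ modulo any power of its maximal ideal. So $K$ is an $\mathcal O_{\xi_0}$-submodule. If $K\neq0$, it contains an eigenvector $v\neq0$ of $\C[Y]$. Then $\pi_v(z)$ factors through evaluation at $\xi_0$. By \eqref{equiv} and Lemma \ref{basis} it is zero for all regular $z$. But $\pi_v(z)v_e$ is the value at $z$ of $v\in\C[\T]\otimes M$. So $v=0$, a contradiction.

By Lemma \ref{count}, the map $v\mapsto\Phi_v(z_0)$ is thus bijective. So
\[
\Mer\otimes_\C\As(N)\longrightarrow\Mer\otimes_{\C[\T]}N,\qquad f\otimes v\mapsto f\Phi_v,
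\]
is an isomorphism for induced $N$. It is natural in $N$, and both sides are exact functors. Hence it is an isomorphism for all $N\in\mathbf O$. This gives the dimension formula. Taking $\tau(\wt\Lambda)$-invariants gives the statement on bases.

Finally, let $f$ be an asymptotically free solution. Write $f=\sum_jh_j\Phi_{v_j}$ with periodic $h_j$, and choose a regular $z_0$ at which the $h_j$ are holomorphic. Then $f-\sum_jh_j(z_0)\Phi_{v_j}$ vanishes on $z_0+\wt\Lambda$. By Lemma \ref{unique} it is zero.
\hfill$\Box$

\section{The connection cocycle}

\subsection{Resonances}
For $\alpha\in R_0$, $j\in\Z$ and $\eta\in\wt\Lambda^\vee\cap\mathbb R\alpha$, the map $\tau(j\alpha+\iota\eta)s_\alpha$ is a reflection of $E_\C$. We call its fixed hyperplane \emph{resonant}. The resonant hyperplanes for $\alpha$ are given by $q^{\wt\alpha(\xi)}\in q_\alpha^\Z$ if $(\wt\Lambda,\wt\alpha^\vee)=\Z$, and by $q^{\wt\alpha(\xi)}\in\pm q_\alpha^\Z$ if $(\wt\Lambda,\wt\alpha^\vee)=2\Z$. In the first case $\wt b_\alpha=-1$ and $\wt d_\alpha=-q_\alpha$.

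Regard all functions as meromorphic in $(\kappa,\xi)$. The explicit formulas show the following.
\begin{itemize}
\item The poles of $\wt\zeta_\alpha(\wt\alpha(\xi))$ are simple. They lie on the resonant hyperplanes for $\alpha$, which do not depend on $\kappa$.
\item The zero divisors of the $\wt{\mathbf c}_a$, for $a$ with gradient $\wt\alpha$, are simple and pairwise distinct. They all depend on $\kappa$, and $\wt\zeta_\alpha(\wt\alpha(\xi))$ vanishes on each of them.
\end{itemize}

\begin{lem}\label{resonant}
For generic $(\kappa,\xi)$ with $\xi$ fixed by $\tau(j\alpha+\iota\eta)s_\alpha$, we have
\[
C_{(e,\tau(j\alpha)s_\alpha)}(z,\xi)=1,\qquad\Phi(z,\xi-j\alpha)=\Phi(z,\xi).
\]
\end{lem}
\begin{proof}
By \eqref{factor}, the matrices $C_{(e,\wt w)}$ have no pole along a divisor that is independent of $\kappa$. The same holds for $\Phi_{KZ}$, since its difference equations move any point to a region where it is holomorphic.

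Write $\tau(j\alpha)s_\alpha=u\wt s_mu^{-1}$, with $\wt s_m$ a simple reflection of $\wt W$. The function $\wt{\mathbf c}_{\wt\alpha_m}$ has a pole at $u^{-1}\xi$, so $C_{(e,\wt s_m)}(z,u^{-1}\xi)=1$. Also $\wt s_mu^{-1}\xi=u^{-1}(\xi-\iota\eta)$, which equals $u^{-1}\xi$ in $\wt\T$. The cocycle rule gives
\[
C_{(e,u\wt s_mu^{-1})}(z,\xi)=C_{(e,u)}(z,\xi)\,C_{(e,u^{-1})}(z,u^{-1}\xi)=1.
\]
Hence $\nabla(e,s_\alpha)\Phi_{KZ}=\nabla(e,\tau(j\alpha)s_\alpha)\Phi_{KZ}$ takes the value $\Phi_{KZ}(z,\xi-\iota\eta)$ at $\xi$. Applying $\chi$ gives $\Phi(z,\xi-j\alpha-\iota\eta)=\Phi(z,\xi-\iota\eta)$. A shift by $\iota\eta$ multiplies $\Phi$ by a function of $z$ alone, so the second identity follows.
\end{proof}

\subsection{Regular elements}
Let $\xi_0\in\Xi$ and $w\in W_0$. There is a unique $\lambda+\iota\eta\in\Gamma$ with $w\xi_0+\lambda+\iota\eta\in\Xi$. For $f\in\mathcal M_{\xi_0}$ put $J(wf)=I_{\tau(\lambda)w}f$. This defines an injective right $\mathcal M_{\xi_0}$-linear map
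\[
J:\mathfrak Ke_{\xi_0}\longrightarrow\HH\otimes_{\C[Y]}\mathcal M_{\xi_0}.
\]
We call $X\in e_{\xi_1}\mathfrak Ke_{\xi_0}$ \emph{regular} if $J(X)\in\HH_{\xi_0}$.

\begin{lem}\label{calculus}
Let $X\in e_{\xi_1}\mathfrak Ke_{\xi_0}$ be regular, $\varphi\in\mathcal O_{\xi_1}$ and $v\in N_{\xi_0}$. Then $\varphi X$ is regular, $J(X)v\in N_{\xi_1}$, and $\varphi\cdot J(X)v=J(\varphi X)v$. The regular elements span a subalgebra of $\mathfrak K$, which acts on $\As(N)$ by $X\cdot v=J(X)v$.
\end{lem}
\begin{proof}
For $\varphi\in\C[Y]$ the intertwining property gives $J(\varphi X)=\varphi J(X)$. The order of vanishing at $\xi_0$ is a valuation on $\mathcal M_{\xi_0}$. There is a constant $c$, depending only on $X$, such that all coordinates of $J(\varphi X)$ have order at least $\operatorname{ord}_{\xi_1}(\varphi)-c$. Now approximate a germ $\varphi$ by elements of $\C[Y]$. Ideals of $\mathcal O_{\xi_0}$ are closed in the adic topology, so $\varphi X$ is regular. A power of the maximal ideal kills $v$, so the next two claims follow as well.

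Let $X'\in\mathfrak Ke_{\xi_1}$ be regular, with $J(X')=\sum_mh_m\varphi_m$, $h_m\in\HH$ and $\varphi_m\in\mathcal O_{\xi_1}$. The multiplicativity of the intertwiners gives $J(X'X)=\sum_mh_mJ(\varphi_mX)$. So $X'X$ is regular and $(X'X)\cdot v=X'\cdot(X\cdot v)$.
\end{proof}

\subsection{The connection formula and the inverse problem}
\mbox{}

\medskip\noindent
{\bf Proof of Theorem \ref{THM2}.}
Put $\wt w=\tau(\lambda)s_{i^*}$ and $g=\tau(\iota\eta)\wt w$, so that $g\xi_0=\xi_1$. Keep $\lambda,\eta,\delta$ fixed, and regard
\[
\bigl(C_{(e,\wt w^{-1})}(z,\xi)-\delta\bigr)\wt\zeta_{\alpha_i}(y)
\]
as a meromorphic function of $(\kappa,\xi)$. We show that none of its polar divisors passes through the given point $(\kappa,\xi_0)$.

By \eqref{factor} and Lemma \ref{deep}, a polar divisor of $C_{(e,\wt w^{-1})}$ through this point is a zero divisor of some $\wt{\mathbf c}_a$ with gradient $\wt\alpha_{i^*}$. The pole is simple and is cancelled by a zero of $\wt\zeta_{\alpha_i}(y)$. A polar divisor of $\wt\zeta_{\alpha_i}(y)$ through the point is a resonant hyperplane containing $\xi_0$. The reflection in it fixes $\xi_0$, so it equals $g$, and $\delta=1$. By Lemma \ref{resonant} the first factor vanishes on this hyperplane and cancels the simple pole.

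A meromorphic function without polar divisors is holomorphic. Applying the matrix to $v_e$ shows that $\mathbf T_i\in\HH_{\xi_0}$, for every $\kappa$. In other words, $X_i=(s_{i^*}-\delta)\wt\zeta_{\alpha_i}(y)e_{\xi_0}$ is regular and $J(X_i)=\mathbf T_i$. By Lemma \ref{calculus}, $\mathbf T_i$ maps $N_{\xi_0}$ to $N_{\xi_1}$.

Next, $\Phi_{KZ}(z,\xi-\iota\eta)=\varepsilon(z)\Phi_{KZ}(z,\xi)$. Therefore
\[
\nabla(e,s_{i^*})\Phi_{KZ}=\nabla(e,\wt w^{-1})\Phi_{KZ}=\varepsilon(z)\,C_{(e,\wt w^{-1})}(z,\xi)\Phi_{KZ}(z,g\xi).
\]
So \eqref{generic} can be rewritten as
\begin{equation}\label{rewritten}
\nabla(s_i,e)\Phi_{KZ}=n_i(z,\xi)\Phi_{KZ}+\frac{\varepsilon(z)}{\zeta_{\alpha_i}(x)}\Phi^\sharp,
\end{equation}
where
\[
\Phi^\sharp(z,\xi)=\bigl(C_{(e,\wt w^{-1})}(z,\xi)\Phi_{KZ}(z,g\xi)-\delta\,\Phi_{KZ}(z,\xi)\bigr)\wt\zeta_{\alpha_i}(y).
\]
Fix a regular $z$. Then $\Phi^\sharp(z,\cdot)$ is the fibre at $z$ of $\sum_\sigma T_\sigma J(\phi_\sigma(z,\cdot)X_i)$, with $\phi_\sigma(z,\cdot)$ taken as a germ at $\xi_1$. By Lemma \ref{calculus} it is holomorphic at $\xi_0$. The left hand side of \eqref{rewritten} is holomorphic at $\xi_0$ too, and $\Phi_{KZ}(z,\xi_0)\neq0$ by Lemma \ref{basis}. Hence $n_i(z,\cdot)$ is holomorphic at $\xi_0$. This proves (i).

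By naturality it suffices to prove (ii) for induced $N$. Lemma \ref{calculus} gives $\pi_v(z)\Phi^\sharp(z,\cdot)=\Phi_{\mathbf T_iv}(z)$. Now apply $\pi_v(z)$ to \eqref{rewritten} and use \eqref{equiv}.
\hfill$\Box$

\medskip\noindent
{\bf Proof of Theorem \ref{THM3}.}
The generators of $\mathfrak E$ are regular. So $\mathfrak E$ acts on $\As(N)$ by Lemma \ref{calculus}, naturally in $N$. By Theorem \ref{THM1}, the exact functor $\As$ kills precisely those $N$ with $N_{loc}=0$.

Given a morphism $N_{loc}\to N'_{loc}$, let $N''\subseteq N'_{loc}$ be the sum of the images of $N$ and $N'$. Then $N''\in\mathbf O$, and $N'\to N''$ becomes an isomorphism after localization. So $\mathbf{KZ}$ is the quotient of $\mathbf O$ by the modules with $N_{loc}=0$. Hence $\As$ descends to an exact faithful functor on $\mathbf{KZ}$.

Fix $\xi_0\in\Xi$, and let $\mathfrak m\subset\mathcal O_{\xi_0}$ be the maximal ideal. For $s\geq1$ put
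\[
U_s=\HH_{\xi_0}/\HH_{\xi_0}\mathfrak m^s=\Ind\bigl(H\otimes_{\C[Y]}\mathcal O_{\xi_0}/\mathfrak m^s\bigr).
\]
We claim that $J$ induces an isomorphism
\begin{equation}\label{proj}
\mathfrak Ee_{\xi_0}/\mathfrak E\mathfrak m^s\simeq\As(U_s).
\end{equation}
Fix a regular $z_0$. By \eqref{main} and the cocycle rule, the restriction of $\mathbf M^\sigma(z_0)$ to $N_{\xi_0}$ is the action of an element $X_\sigma\in\mathfrak Ee_{\xi_0}$ which does not depend on $N$. For the generator $v$ of $U_1=\Ind M(\xi_0)$, Theorem \ref{THM2} gives
\[
\Phi_{X_\sigma v}(z_0)=(\nabla(\sigma,e)\Phi_{KZ})(z_0,\xi_0).
\]
By Lemma \ref{basis}, the $J(X_\sigma)$ are therefore linearly independent modulo $\mathfrak m$. So they span a direct summand of rank $\#W_0$ of the free module $\HH_{\xi_0}$. The submodule $J(\mathfrak Ee_{\xi_0})$ contains this summand and has rank at most $\#W_0$, so the two are equal. Hence the map in \eqref{proj} is injective. By Lemma \ref{count} both sides have dimension $\#W_0\cdot\dim\mathcal O_{\xi_0}/\mathfrak m^s$. The claim follows.

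Let $U$ be a finite direct sum of modules $U_s$, for various $\xi_0$ and $s$. By \eqref{proj},
\[
\operatorname{Hom}_\HH(U,N)=\operatorname{Hom}_{\mathfrak E}(\As(U),\As(N)),
\]
since for $U=U_s$ both sides equal $\{v\in N_{\xi_0}\mid\mathfrak m^sv=0\}$. Also by \eqref{proj}, every finite dimensional $\mathfrak E$-module is a quotient of some $\As(U)$. It is thus the cokernel of a map $\As(U')\to\As(U)$. This map comes from an $\HH$-linear map $U'\to U$, whose cokernel is a preimage. So the functor is essentially surjective.

Finally, let $\varphi:\As(N)\to\As(N')$ be $\mathfrak E$-linear. Choose $U\to N$ such that $\As(U)\to\As(N)$ is onto, and let $K$ be its kernel. Then $N_{loc}=U_{loc}/K_{loc}$. The composite $\As(U)\to\As(N')$ comes from a map $U\to N'$. It kills $\As(K)$, so its localization kills $K_{loc}$. The induced map $N_{loc}\to N'_{loc}$ is sent to $\varphi$. So the functor is full.
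\hfill$\Box$

\section{Basic hypergeometric functions}

In this section $R_0$ spans $E$, and $(k,l)$ is a level with $r=kl\geq2$. Let $\mathcal F$ be the field of $\wt\Lambda\times\Lambda$-periodic meromorphic functions of $(z,\xi)$.

\subsection{The $c$-function expansion}
In \cite{St} it is shown that $\chi$ embeds the solution space of the bispectral quantum KZ equations into $\Sol_{RMKC}$. We need that this embedding is onto.

\begin{lem}\label{span}
The functions $\Phi(z,w\xi)$, $w\in W_0$, form an $\mathcal F$-basis of $\Sol_{RMKC}$.
\end{lem}
\begin{proof}
Let $\widehat T_i,\widehat Y^\nu$ be the elements $T_i,Y^\nu$ for the multiplicity function $-\kappa$. Let $\mathcal J$ be the left ideal of $\C(\T)\rtimes W$ generated by the $s_i-1$ with $1\leq i\leq n$. It is also generated by the $\widehat T_i-q^{\kappa_i}$. By definition, $L_\nu$ is the difference operator congruent modulo $\mathcal J$ to the central element $\sum_{\nu'\in W_0\nu}\widehat Y^{\nu'}$ of the affine Hecke algebra.

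The quotient by $\mathcal J$ is identified both with $\C(\T)\rtimes\wt\Lambda$ and with $\C(\T)\otimes\C[\widehat Y]$. Right multiplication by $L_\nu$ on the first corresponds to multiplication by the orbit sum on the second. Now $\C[\widehat Y]$ has rank $\#W_0$ over its invariants. So the first half of \eqref{bisp} is equivalent to a first order system of size $\#W_0$. Its solution space has dimension at most $\#W_0$ over the field $\mathcal F'$ of meromorphic functions of $(z,\xi)$ that are $\wt\Lambda$-periodic in $z$.

The series $\Phi(z,w(\xi-\lambda))$, for $w\in W_0$ and $\lambda\in\Lambda$, have distinct leading exponents. By Lemma \ref{unique}, applied at generic points, they are linearly independent over $\mathcal F'$. So every $f\in\Sol_{RMKC}$ equals $\sum_wh_w\Phi(z,w\xi)$ with $h_w\in\mathcal F'$.

Write $\wt L_\lambda=\sum_{\lambda'}B_{\lambda'}(\xi)\tau(\lambda')$. Its leading coefficient $B_\lambda$ is nonzero. Both $f$ and the $\Phi(z,w\xi)$ satisfy the second half of \eqref{bisp}, so
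\[
\sum_{w,\lambda'}B_{\lambda'}(\xi)\bigl(h_w(z,\xi-\lambda')-h_w(z,\xi)\bigr)\Phi(z,w(\xi-\lambda'))=0.
\]
By independence, $h_w(z,\xi-\lambda)=h_w(z,\xi)$ for all dominant $\lambda$. Hence $h_w\in\mathcal F$.
\end{proof}

Let $\mathcal T$ be the space of holomorphic functions $\Theta$ on $\T\times\wt\T$ with $q^{\mathcal Q}\Theta\in\mathcal F$. Expand
\[
\Theta=\sum_{\lambda\in\Lambda,\,\nu\in\wt\Lambda}\Theta[\lambda,\nu]\,q^{(\lambda,z)+(\nu,w_0\xi)}.
\]
The periodicity prescribes a nonzero ratio between $\Theta[\lambda,\nu]$ and $\Theta[\lambda+k\nu'+\lambda',\nu+\nu'+l\lambda']$, for all $\lambda'\in\Lambda$ and $\nu'\in\wt\Lambda$. The classes of pairs under these shifts are labelled by $\lambda-k\nu\in\Lambda/(r-1)\Lambda$. The quadratic part of $\mathcal Q$ is positive definite because $r>1$. So $\mathcal T$ has a basis of theta series $\Theta_c$, where $c\in\Lambda/(r-1)\Lambda$ and $\Theta_c$ is supported on the class $c$. Up to normalization, $\Theta_0$ is the series in Theorem \ref{THM4}.

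For $\kappa=0$ we normalize the coefficients of $\Theta_c$ to be $q$ raised to the dual quadratic form. The substitution $(z,\xi)\mapsto(u^{-1}z,w_0u^{-1}w_0\xi)$, $u\in W_0$, then sends $\Theta_c$ to $\Theta_{uc}$. For general $\kappa$ we obtain $\Theta_c$ from the case $\kappa=0$ by a translation that is linear in $\kappa$. So $\Theta_c$ is entire in $\kappa$.

The next lemma recovers the $c$-function as a limit, in the manner of Harish-Chandra, cf. \cite{StS}.

\begin{lem}\label{limit}
For every $\kappa$, the map $\Theta\mapsto F_\Theta$ is injective on $\mathcal T$, and its image contains $\mathcal B_{k,l}$.
\end{lem}
\begin{proof}
Let $F\in\mathcal B_{k,l}$. Expand $F/G$ by Lemma \ref{span} and average over $W_0$ acting on $\xi$. This gives $F/G=\sum_w\mathfrak c(z,w\xi)\Phi(z,w\xi)$ with $\mathfrak c\in\mathcal F$. Put $\Theta=\mathfrak cG\mathcal W/\wt P$. Then $F=F_\Theta$. Also $q^{\mathcal Q}\Theta\in\mathcal F$, because $q^{2(\wt\rho,\xi)}\wt P(\xi)=\prod_{\alpha\in R_0^+}\wt\zeta_\alpha(-\wt\alpha(\xi))$ is $\Lambda$-periodic.

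Let $\Theta$ be any meromorphic function with $q^{\mathcal Q}\Theta\in\mathcal F$. Let $\nu\in\wt\Lambda$ be strictly dominant, and let $\Re\,\xi$ lie in the open positive chamber. Consider
\[
q^{\mathcal Q(z-m\nu,\xi)-\mathcal Q(z,\xi)}F_\Theta(z-m\nu,\xi).
\]
The term with index $w$ carries the factor $q^{m(w_0\nu,w\xi-\xi)}$, which tends to zero as $m\to\infty$ unless $w=e$. By {\bf (a)} the sequence converges, locally uniformly off a divisor, to
\[
\Theta(z,\xi)\prod_{\alpha\in R_0^+}\frac{\bigl(\wt a_\alpha q^{\wt\alpha(\xi)},\wt b_\alpha q^{\wt\alpha(\xi)},\wt c_\alpha q^{\wt\alpha(\xi)},\wt d_\alpha q^{\wt\alpha(\xi)};q_\alpha^2\bigr)_\infty}{\bigl(q^{2\wt\alpha(\xi)};q_\alpha^2\bigr)_\infty}.
\]
This proves injectivity.

If $F_\Theta$ is holomorphic on $\T\times\wt\T$, then so is each member of the sequence. By the maximum principle the convergence extends across the divisor. So the limit is holomorphic and descends to the tori. Far inside the positive chamber the product over $\alpha$ is holomorphic and nonzero, so $\Theta$ is holomorphic there. By quasi-periodicity $\Theta\in\mathcal T$.
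\end{proof}

\subsection{Entire solutions}
Define theta series $\Theta'_c$ in the same way as the $\Theta_c$, with $\mathcal Q-2(\rho,z)$ in place of $\mathcal Q$. Put $Z_c=\Theta'_c\,P(z)\wt P(\xi)\,\Phi/\mathcal W$. This is a meromorphic function on $\T\times\wt\T$.

\begin{lem}\label{entire}
The function $F_c(z,\xi)=\sum_{u,w\in W_0}Z_c(uz,w\xi)$ is entire in $(\kappa,z,\xi)$. It lies in $\mathcal B_{k,l}$ for every $\kappa$.
\end{lem}
\begin{proof}
We have $Z_c=\mathfrak cG\Phi$ with $\mathfrak c=\Theta'_cP\wt P/(G\mathcal W)\in\mathcal F$. So $F_c/G\in\Sol_{RMKC}$, and only holomorphy needs proof.

The numerators of $P$ and $\wt P$ are divisible by $\mathcal S$ and $\wt{\mathcal S}$. By {\bf (a)}, all polar divisors of $Z_c$ in $(\kappa,z,\xi)$ are therefore independent of $\kappa$. The function $\Phi$ has no pole along such a divisor, as seen in the proof of Lemma \ref{resonant}. So the poles of $Z_c$ are simple and lie on resonant hyperplanes in $\xi$, or on the dual hyperplanes in $z$. By selfduality it suffices to treat the former. Pairing the terms of $F_c$, we must show that $Z_c(z,\xi)+Z_c(z,s_\alpha\xi)$ has no pole on the fixed hyperplane of $g=\tau(j\alpha+\iota\eta)s_\alpha$.

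Since $Z_c$ lives on $\wt\T$ and $\mathfrak c$ is $\Lambda$-periodic,
\[
Z_c(z,s_\alpha\xi)=Z_c(z,g\xi-j\alpha)=\mathfrak c(z,g\xi)\,(G\Phi)(z,g\xi-j\alpha).
\]
As $g$ is the reflection in the hyperplane, $\mathfrak c(z,\xi)$ and $\mathfrak c(z,g\xi)$ have opposite residues on it. So it suffices that $(G\Phi)(z,\xi-j\alpha)=(G\Phi)(z,\xi)$ on the hyperplane. For $\Phi$ this is Lemma \ref{resonant}. On the hyperplane we also have
\[
(\xi,\xi)-(\xi-j\alpha,\xi-j\alpha)=\iota j(\alpha,\eta).
\]
So the two values of $G$ differ by the factor $e^{\pi\sqrt{-1}\,jl(\alpha,\eta)}$, which equals $1$ by \eqref{even}.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{THM4}.}
{\bf (i)} For $\kappa=0$ we have $P=\wt P=1$ and $\Phi=\mathcal W$. Then $F_\Theta=\sum_w\Theta(z,w\xi)$, and $F_c=F_\Theta$ with $\Theta=\sum_{u\in W_0}\Theta_{uc}$. By Lemma \ref{limit}, one $F_c$ from each orbit gives $\mathsf d$ functions that are linearly independent at $\kappa=0$.

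Fix any $\kappa^0$ and restrict these functions to the line $\kappa=s\kappa^0$. For suitable $\mathsf d$ points $(z,\xi)$, the determinant of their values is nonzero at $s=0$. So it has finite order of vanishing at $s=1$. If the functions are dependent at $s=1$, take a nontrivial linear combination vanishing there. Replace one of the functions occurring in it by this combination divided by $s-1$. This lowers the order. After finitely many steps we have $\mathsf d$ entire functions that are independent at $s=1$. They satisfy the equations defining $\mathcal B_{k,l}$ for $s\neq1$, and so also for $s=1$. This proves the lower bound.

By Lemma \ref{limit}, $\dim\mathcal B_{k,l}$ is at most the dimension of the space of $\Theta\in\mathcal T$ for which $F_\Theta$ is $W_0$-invariant in $z$. After clearing denominators, invariance is a system of linear equations for the coordinates of $\Theta$, with coefficients entire in $\kappa$. At $\kappa=0$ it says that $\Theta$ is invariant under the permutations $\Theta_c\mapsto\Theta_{uc}$. So its solution space then has dimension $\mathsf d$. Outside the zero set of a suitable minor, the dimension is therefore at most $\mathsf d$.

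{\bf (ii)} If $r=2$, then $\dim\mathcal T=1=\mathsf d$. The claim follows from (i) and Lemma \ref{limit}.

Let $D$ be reduced and $r$ prime. Fix $i$ and put $\alpha=\alpha_i$, $\mu=\mu_\alpha$. Define $k_\alpha,l_\alpha$ by $k\wt\alpha=k_\alpha\alpha$ and $l\alpha=l_\alpha\wt\alpha$. If $\nu\in\wt\Lambda$ has $(\nu,\wt\alpha^\vee)=1$, then $k_\alpha=(k\nu,\alpha^\vee)$ is an integer. The same holds for $l_\alpha$. Since $k_\alpha l_\alpha=r$, one of them equals $1$.

Use the coordinates $x=\alpha(z)$ and $y=\wt\alpha_{i^*}(\xi)$, and suppress the orthogonal components of $z$ and $\xi$. Up to terms free of $x$ and $y$,
\[
4\mu\,\mathcal Q=(x-y+2\kappa_i)^2+(k_\alpha-1)x^2+(l_\alpha-1)y^2.
\]
Let $\Theta\in\mathcal T$ with $F_\Theta\in\mathcal B_{k,l}$. Substitute the connection formula in $F_\Theta(s_iz,\xi)=F_\Theta(z,\xi)$. As computed in \cite[Lem.~5.3]{St}, the result is
\begin{equation}\label{three}
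\begin{split}
\theta(q^y,q^{2\kappa_i-x};q_\alpha)\Theta(x,y)={}&\theta(q^{2\kappa_i},q^{y-x};q_\alpha)\Theta(-x,y)\\
&-q^y\theta(q^{2\kappa_i-y},q^{-x};q_\alpha)\Theta(-x,-y).
\end{split}
\end{equation}
For $\epsilon=0,1$ put $t_\epsilon(X)=\sum_{m\in\epsilon+2\Z}q^{\mu m^2/4+mX/2}$. The addition formula \cite[Prop.~1.9]{St}, for $A_1$ with its weight lattice, says that $(t_0+t_1)(x-y+2\kappa_i)$ solves \eqref{three}. Replacing $x$ by $x+\iota$ shows that each $t_\epsilon(x-y+2\kappa_i)$ does.

Suppose $k_\alpha=1$. Quasi-periodicity in $x$ gives $\Theta=\sum_\epsilon t_\epsilon(x-y+2\kappa_i)f_\epsilon(y)$. Then \eqref{three} reduces to
\[
\sum_\epsilon t_\epsilon(y-x+2\kappa_i)\bigl(f_\epsilon(y)-f_\epsilon(-y)\bigr)=0.
\]
So both $f_\epsilon$ are even, and $\Theta$ is invariant under $(x,y)\mapsto(x-2y,-y)$. In terms of coefficients this reads
\[
\Theta[\lambda,\nu]=\Theta[\lambda,\,s_i\nu+(\lambda,\alpha^\vee)\wt\alpha].
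\]
If instead $l_\alpha=1$, then $\Theta=\sum_\epsilon t_\epsilon(x-y+2\kappa_i)f_\epsilon(x)$. Again \eqref{three} forces the $f_\epsilon$ to be even, which now reads
\[
\Theta[\lambda,\nu]=\Theta[s_i\lambda+(\nu,\wt\alpha^\vee)\alpha,\,\nu].
\]
In both cases, if the pair on the left has class $c$, then the pair on the right has class $s_ic$.

The $\Theta\in\mathcal T$ satisfying these relations for $i=1,\ldots,n$ therefore form a direct sum over the $W_0$-orbits in $\Lambda/(r-1)\Lambda$. Each summand has dimension at most one. This sum contains all $\Theta\in\mathcal T$ with $F_\Theta\in\mathcal B_{k,l}$, and by (i) these form a space of dimension at least $\mathsf d$. So the two spaces coincide, and each summand is a line. The summand of the orbit $\{0\}$ is $\C\Theta_0$.
\hfill$\Box$

\end{document}
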